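\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\s}{\mathsf s}
\newcommand{\sg}{\mathsf g}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp rigidity of almost maximal volume entropy]{Sharp bi-Lipschitz rigidity of almost maximal volume entropy for RCD spaces and integral Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact $\RCD(-(n-1),n)$-space has volume entropy at most $n-1$. Chen and Xu proved that, under a diameter bound, a space of almost maximal entropy is homeomorphic and Gromov-Hausdorff close to a hyperbolic manifold. We prove that if the entropy is at least $n-1-\epsilon$, then the space is $(1+C\epsilon)$-bi-Lipschitz to a hyperbolic manifold. The rate is optimal: the entropy deficit is comparable to both the Lipschitz distance and the Gromov-Hausdorff distance from the class of hyperbolic manifolds. The same linear estimate holds, with a diffeomorphism, for manifolds with an $L^p$-integral Ricci curvature bound.
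\end{abstract}

\maketitle

\section{Introduction}

Under a lower Ricci curvature bound, a space that nearly attains equality in a comparison theorem often resembles the model space. The classical example is the volume sphere theorem of Perelman, Colding and Cheeger-Colding (see \cite{CC2}). For a negative lower bound, the role of the volume is played by the volume entropy
$$h(X)=\lim_{R\to\infty}\frac{\ln\tilde\nu(B_R(\tilde x))}{R},$$
where $(\tilde X,\tilde d,\tilde\nu)$ is the universal cover of the compact space $(X,d,\nu)$. It is also the exponential growth rate of an orbit of the deck group.

A closed $n$-manifold with $\Ric\ge-(n-1)$ has $h\le n-1$. Ledrappier-Wang \cite{LW} showed that equality characterizes hyperbolic manifolds, and Chen-Rong-Xu \cite{CRX} proved the corresponding almost rigidity under a diameter bound. For $\RCD(-(n-1),n)$-spaces, the rigidity is due to \cite{CDNPSW} and the almost rigidity to Chen-Xu \cite{CX}: if $\diam(X)\le D$ and $h(X)\ge n-1-\epsilon$, then $X$ is homeomorphic and $\Psi(\epsilon|n,D)$-Gromov-Hausdorff close to a hyperbolic manifold, where $\Psi\to0$ as $\epsilon\to0$.

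These results give no rate for $\Psi$, and the homeomorphisms supplied by Reifenberg's method are only bi-H\"older \cite{CC2,KM,HP}. A recent preprint of OpenAI \cite{OA} shows that each regular point of a non-collapsed $\RCD(K,n)$-space has a bi-Lipschitz chart, with a constant $L_n$ depending on the dimension. That statement is local, and it does not assert that the constant is close to $1$.

Our first main result gives the optimal rate, and gives it for the Lipschitz distance.

\begin{Thm}\label{main1}
Given an integer $n\ge2$ and $D>0$, there are $\epsilon_0,C>0$, depending only on $n,D$, such that the following holds for $0<\epsilon<\epsilon_0$. Let $(X,d,\nu)$ be an $\RCD(-(n-1),n)$-space with $\diam(X)\le D$. If
$$h(X)\ge n-1-\epsilon,$$
then there are a closed hyperbolic $n$-manifold $M$ and a homeomorphism $\Phi:M\to X$ with
$$e^{-C\epsilon}d_M(y,y')\le d(\Phi(y),\Phi(y'))\le e^{C\epsilon}d_M(y,y')\qquad\text{for all }y,y'\in M.$$

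Conversely, if $X$ is $\epsilon$-Gromov-Hausdorff close to a closed hyperbolic $n$-manifold, then $h(X)\ge n-1-C\epsilon$.
\end{Thm}

Let $d_L$ denote the Lipschitz distance. When the entropy deficit is less than $\epsilon_0$, Theorem \ref{main1} gives
$$n-1-h(X)\ \asymp\ \inf_M d_{GH}(X,M)\ \asymp\ \inf_M d_L(X,M),$$
where $M$ ranges over closed hyperbolic $n$-manifolds and the constants depend only on $n,D$. So the rate is optimal for every such $X$. As far as we know, both the linear rate and the Lipschitz closeness are new even for smooth manifolds with $\Ric\ge-(n-1)$. For $n\ge4$ the diameter bound cannot be dropped, by the examples of Gromov-Thurston \cite{GT}. Our constants come from compactness and are not explicit.

The second main result concerns integral curvature. For a closed Riemannian $n$-manifold $X$, let $\rho$ be the smallest non-negative function with $\Ric\ge-(n-1+\rho)$, and put $\bar k(-1,p)=(\fint_X\rho^p)^{1/p}$. Almost rigidity without a rate was proved by Chen \cite{Ch} under a lower volume bound, and by Chen-Xu \cite{CX} in general.

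\begin{Thm}\label{main2}
Given $n\ge2$, $D>0$ and $p>\frac n2$, there are $\epsilon_0,C>0$, depending only on $n,D,p$, such that the following holds for $0<\epsilon<\epsilon_0$. If a closed $n$-manifold $(X,g_X)$ satisfies
$$\diam(X)\le D,\qquad\bar k(-1,p)\le\epsilon,\qquad h(X)\ge n-1-\epsilon,$$
then there are a hyperbolic manifold $(M,g)$ and a diffeomorphism $\Phi:M\to X$ with
$$e^{-C\epsilon}g\le\Phi^*g_X\le e^{C\epsilon}g.$$
\end{Thm}

We prove the two theorems together, starting from the qualitative result of \cite{CX}. In \S\ref{s-map} we construct an equivariant solution $V:\tilde X\to\R^{n,1}$ of $\Delta V=\lambda V$, and a number $\eta$ that measures in $L^1$ how far $V$ is from an isometry onto the hyperboloid. The Bochner inequality makes the error almost superharmonic. This bounds the metric of $X$ from below by smooth metrics, and the first variation of entropy then gives $\eta\le C\epsilon$ (\S\ref{s-ent}).

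The map $F:X\to M$ induced by $V$ need not be bi-Lipschitz, as a cone point shows. We therefore smooth the metric of $X$ at every scale, and show that the change from one scale to the next is a Lie derivative up to errors whose sum is $O(\eta)$. Above a power of $\eta$ this is essentially a linear problem (\S\ref{s-large}). The remaining scales are treated in \S\ref{s-small} and \S\ref{s-flow}.

Several ingredients have antecedents. Poisson replacements of distance functions go back to Cheeger-Colding \cite{CC1}, and sharp Hessian and cone-splitting estimates to Cheeger-Jiang-Naber \cite{CJN}. Lemmas \ref{homog} and \ref{two} are a version of the directional pinching estimate of \cite{OA}, and their proofs have the same scheme. That paper also uses such an estimate to correct harmonic coordinates on the target. We include proofs and do not rely on \cite{OA}. The additional points that give the distortion $1+C\eta$ are a doubling property of the Bochner measure in each direction (Lemma \ref{major}), and vector fields that cancel the change of metric up to a quadratic error (Lemma \ref{field}).

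\section{Preliminaries}

In this section we fix the setting and collect the known results that will be used.

\subsection{Qualitative rigidity}\label{s-setup}
Let $X_i$ be a sequence satisfying the hypotheses of the first part of Theorem \ref{main1}, or those of Theorem \ref{main2}, with $\epsilon=\epsilon_i\to0$. In the $\RCD$ case put $\rho=0$ and $p=n$.

\begin{Thm}[\cite{CX}, see also \cite{KM}]
For $i$ large, the measure of $X_i$ is a multiple of $\mathcal H^n$, and there is a homeomorphism from $X_i$ to a closed hyperbolic $n$-manifold which is an $o(1)$-Gromov-Hausdorff approximation.
\end{Thm}

Closed hyperbolic $n$-manifolds of bounded diameter form a compact family. After passing to a subsequence, we may thus take the target to be a fixed $(M,g_0)=\HH^n/\Gamma$. The homeomorphisms lift, and $(\tilde X_i,\Gamma)\to(\HH^n,\Gamma)$. We use the measure $m=\mathcal H^n$.

From now on we drop the index $i$, and all assertions are made for $i$ large. Constants $C$ may depend on the sequence and on radii fixed in advance, but not on $i$, the point or the scale. The same uniformity applies to $o(1)$. We put $\gamma=\min\{\frac12,2-\frac np\}$. Sums over scales run over dyadic numbers.

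To work \emph{at $(x,r)$}, where $r\le1$, means to work in $(\tilde X,r^{-1}d,r^{-n}m)$. There $B_R$ is the ball of radius $R$ about $x$, and $\osc_Rf=\fint_{B_R}|f-\fint_{B_R}f|$.

\subsection{Elliptic estimates}

\begin{Lem}\label{tools}
Fix $R<R'$ and let $0\le c\le2n$. The following hold at every $(x,r)$.

{\rm(i)} The ball $B_R$ is Ahlfors $n$-regular. The Sobolev and $(1,1)$-Poincar\'e inequalities and Gaussian heat kernel bounds hold. So do the local bound for subsolutions and the weak Harnack inequality, with right-hand sides in $L^p$. There are cut-off functions with bounded gradient and Laplacian.

{\rm(ii)} $\sup_{B_R}(|f|+|\nabla f|)\le C(\|f\|_{L^1(B_{R'})}+\|\Delta f-cf\|_{L^\infty(B_{R'})})$.

{\rm(iii)} There is $q=q(n)\in(1,2)$ such that if $w\in W^{1,2}_0(B_R)$ and $\Delta w-cw$ is a measure $\sigma$, then $\|w\|_{W^{1,q}(B_R)}\le C|\sigma|(B_R)$.

{\rm(iv)} In the measured sense, $\tilde X_i\to\HH^n$, with convergence of heat kernels, and $(r_i^{-1}\tilde X_i,x_i)\to\R^n$ whenever $r_i\to0$. Along these sequences, bounded functions with bounded Laplacian subconverge locally uniformly and strongly in $W^{1,2}_{\rm loc}$.
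\end{Lem}

For $\RCD$ spaces, see \cite{DG,MN,JLZ} for (i), \cite{Ji} for (ii), and \cite{DG,AH} for (iv). For (iii), testing with truncations gives $\int_{\{|w|<t\}}|\nabla w|^2\le t|\sigma|(B_R)$, and the Sobolev inequality concludes as in \cite{BG}.

In the integral case, volume convergence is in \cite{PW2} and the Gaussian bounds are in \cite{DWZ}. Hence the Kato constant of the negative part of $\Ric$ satisfies $\mathrm k_T\le CT+C\epsilon T^{1-n/2p}$. When $\mathrm k_T$ is small, \cite{CMT2} gives a function $0\le f\le4\mathrm k_T$ such that $(\tilde X,e^{2f}g_X,e^{2f}m)$ is $\RCD(-4\mathrm k_T/T,n+1)$. This space has Laplacian $e^{-2f}\Delta$. Letting $T\to0$ slowly transfers (i)--(iii) and the convergence of functions. For the heat kernels see \cite{CMT1,CMT2}. Blow-up limits are $\RCD(0,n)$ by the same papers, and all their balls have Euclidean volume by the volume comparison of \cite{PW1}. So they are $\R^n$.

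Subtracting from $f$ its harmonic replacement, we get from (ii) and (iii), for $\theta\le\frac12$,
\begin{gather}
\|f\|_{W^{1,q}(B_R)}\le C\big(\|f\|_{L^1(B_{R'})}+|\Delta f|(B_{R'})\big),\label{w1q}\\
\osc_\theta f\le C\theta\osc_1f+C(\theta)|\Delta f|(B_1).\label{decay}
\end{gather}

\subsection{Bochner measure and Laplacian comparison}
If $f$ and $\Delta f$ are locally Lipschitz, put
$$\mu(f)=\tfrac12\Delta|\nabla f|^2-\big(\nabla f\cdot\nabla\Delta f+\tfrac1n(\Delta f)^2-(n-1+\rho)|\nabla f|^2\big)m.$$
At $(x,r)$, the factor $n-1+\rho$ is multiplied by $r^2$, and $\|r^2\rho\|_{L^1(B_R)}\le C\epsilon r^\gamma$. By \cite{Gi2,Ha}, the usual product rules for Hessians hold, and $\mu(f)$ is a measure with
$$\mu(f)\ge|\nabla^2f-\tfrac1n(\Delta f)\,\mathrm{Id}|^2m.$$
Thus the associated bilinear form $\mu(f,f')$ satisfies the Cauchy-Schwarz inequality. Testing with a cut-off function and using Lemma \ref{tools}(ii) gives
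\begin{equation}\label{mub}
\mu(f)(B_R)\le C\big(\|f\|_{L^1(B_{R'})}+\|\Delta f-cf\|_{L^\infty(B_{R'})}\big)^2.
\end{equation}

Put $c_x=\cosh d(x,\cdot)$, always with the unscaled distance, and $\sigma_x=nc_xm-\Delta c_x$.

\begin{Lem}\label{lap}
On $B_R(x)$ we have $\sigma_x\ge-\rho_x\,d(x,\cdot)^2m$, where $\|\rho_x\|_{L^p}\le C\epsilon$.
\end{Lem}

\begin{proof}
In the $\RCD$ case $\sigma_x\ge0$ by \cite{Gi1}. In the integral case let $t=d(x,\cdot)$ and $\psi=(\Delta t-(n-1)\coth t)_+$. By \cite{PW1}, $\psi'+2\psi\coth t\le\rho$ along minimal geodesics, and $\|\psi^2\|_{L^p}\le C\epsilon$. If $\mathcal A$ is the volume density in polar coordinates, then $2p>n$ gives
$$(t^{1-p}\psi^p\mathcal A)'\le(\psi/t)^{p-1}(p\rho+\psi^2)\mathcal A-(\psi/t)^p\mathcal A.$$
Integration and H\"older's inequality yield $\|\psi/t\|_{L^p}\le C\epsilon$. Finally $\sigma_x\ge-\psi\sinh t\;m$.
\end{proof}

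\subsection{Deformations of hyperbolic metrics}
In negative curvature, $h$ is the topological entropy of the geodesic flow \cite{Ma}, and it is smooth on smooth finite-dimensional families of metrics \cite{KKPW,Con}. By \cite{KKW}, for a hyperbolic metric $g$ and a smooth symmetric tensor $\omega$,
\begin{equation}\label{kkw}
h(g+t\omega)=n-1-t\,\frac{n-1}{2n}\fint_M\tr\omega+o(t),
\end{equation}
uniformly for $g$ in a compact such family. For trace-free symmetric $k$ we have the Weitzenb\"ock formula used by Koiso (see \cite[Chapter 12]{Be}):
\begin{equation}\label{koiso}
\int|\nabla k|^2=\int\tfrac12\sum|\nabla_ak_{bc}-\nabla_bk_{ac}|^2+|\dv k|^2+n|k|^2.
\end{equation}
If $n=2$, Teichm\"uller space is locally parametrized by a smooth finite-dimensional family of hyperbolic metrics, and every trace-free divergence-free tensor is tangent to a path of hyperbolic metrics \cite{Tr}.

Finally, on any Riemannian manifold, take functions $\ell_j$ and $a_{jk}=a_{kj}$ and put
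\begin{equation}\label{Y}
Y=\tfrac12\sum\big(a_{jk}\ell_j\nabla\ell_k-\tfrac12\ell_j\ell_k\nabla a_{jk}\big).
\end{equation}
The first derivatives of $a$ cancel in the Lie derivative, and
\begin{equation}\label{LY}
\mathcal L_Yg=\sum\big(a_{jk}\,d\ell_j\otimes d\ell_k+a_{jk}\ell_j\nabla^2\ell_k-\tfrac12\ell_j\ell_k\nabla^2a_{jk}\big).
\end{equation}

\section{Proofs of the main results}

\subsection{An equivariant eigenmap}\label{s-map}
We view $\HH^n$ as the hyperboloid in $(\R^{n,1},\langle\,,\rangle)$, and write $\Pi_y$ for the orthogonal projection onto $T_y=T_y\HH^n$. A hyperbolic metric on $M$ determines an action of $\Gamma$ on $\R^{n,1}$. For a Lipschitz map $F:\tilde X\to\HH^n$, put $A(\xi,\xi)=|\nabla\langle\xi,F\rangle|^2$. This is a symmetric tensor tangent to $\HH^n$ at $F$, and $\tr A=|dF|^2$.

\begin{Lem}\label{eigen}
There are hyperbolic metrics $g=g_i\to g_0$ on $M$, equivariant Lipschitz maps $F:\tilde X\to(\tilde M,g)=\HH^n$, and functions $\varphi>0$ on $X$ with $\fint\varphi=1$, such that $V=\varphi F$ satisfies $\Delta V=\lambda V$. Moreover $\lambda\to n$, and $V$ converges to the inclusion $\HH^n\subset\R^{n,1}$. If $n=2$, then in addition
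\begin{equation}\label{TT}
\int_X\varphi^2\langle A,\omega\circ F\rangle\,dm=0\quad\text{whenever }\tr_g\omega=0\text{ and }\dv_g\omega=0.
\end{equation}
\end{Lem}

\begin{proof}
Fix $g$, and consider the Banach space of continuous equivariant maps $\tilde X\to\R^{n,1}$. They grow at most exponentially, so $e^{\Delta}$ is a compact operator on this space, with uniformly bounded norm. Consider the cone of maps with values in the closed future cone. A non-zero element cannot take all its values on one null ray, because $\Gamma$ fixes no point at infinity. Hence $e^\Delta$ sends it to the interior of the cone.

By the Krein-Rutman theorem, the cone contains an eigenvector $V$, unique up to scale, and $V$ is timelike. Uniqueness gives $e^{t\Delta}V=e^{\lambda t}V$. Writing $V=\varphi F$, the equation $\Delta V=\lambda V$ says that
\begin{equation}\label{phi}
\Delta\varphi+\varphi\tr A=\lambda\varphi
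\end{equation}
and that $F$ is critical for $\int\varphi^2|dF|^2$. In particular $\lambda\ge0$ is the top eigenvalue of $\Delta+|dF|^2$. By equicontinuity and uniqueness, $(V,\lambda)$ depends continuously on $g$ and converges, locally uniformly in $g$, to the corresponding pair for the domain $(M,g_0)$. For $n\ge3$ we take $g=g_0$.

Let $n=2$. For the domain $(M,g_0)$ we have $\lambda(g)\ge\fint|dF|^2\ge2\fint|\det dF|\ge2$, since $F$ is onto and the areas agree. Equality forces $F$ to be an isometry. So on a small compact neighborhood of $g_0$ in Teichm\"uller space, the function $\lambda$ of $X_i$ has an interior minimum point $g=g_i\to g_0$.

Let $g'$ be near $g$, with data $(\varphi',F')$. By convexity along geodesic homotopies, $F'$ minimizes the energy with weight $\varphi'^2$. Therefore
$$\lambda(g)\le\lambda(g')=\frac{\int\varphi'^2|dF'|_{g'}^2-|\nabla\varphi'|^2}{\int\varphi'^2}\le\lambda_{\rm top}(\Delta+|dF|^2_{g'}),$$
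with equality at $g'=g$. Differentiating the simple eigenvalue on the right gives \eqref{TT}.
\end{proof}

Let $T_{x,r}$ be the inverse square root of the mean over $B_r(x)$ of the Gram matrix of gradients of $\Pi_{F(x)}V$. At $(x,r)$ put
$$u=u_{x,r}=r^{-1}T_{x,r}\Pi_{F(x)}V,\qquad Q=(\nabla u_j\cdot\nabla u_k)_{j,k}.$$
Then $u(x)=0$, $\Delta u=\lambda r^2u$ and $\fint_{B_1}Q=I$. The next lemma is a form of the transformation theorem (cf. \cite{CJN,BNS,HP}).

\begin{Lem}\label{transf}
If $r_i\to0$, then $u_{x_i,r_i}$ subconverges to a linear isometry of $\R^n$. There is $r_0>0$ such that for $s\le r\le r_0$,
\begin{equation}\label{slow}
|T_{x,r}T_{x,s}^{-1}|+|T_{x,s}T_{x,r}^{-1}|\le C(r/s)^{1/100},
\end{equation}
and $|u_{x,r}(x')|\ge\frac12$ when $d(x,x')=r$. The induced map $F:X\to M$ is a homeomorphism.
\end{Lem}

\begin{proof}
Let $\tau(x,r)=\fint_{B_1}|Q-I|$. Suppose that a harmonic map on the Euclidean unit ball has $\fint|Q-I|\le\tau$. Since $\Delta\tr Q=2|\nabla^2u|^2$, we get $|\nabla^2u|^2\le C\tau$ on $B_{1/2}$. Hence $|\Delta Q|\le C\tau$ there, and $|\nabla Q|\le C\tau$ on $B_{1/4}$. So $\osc_\theta Q\le\tau/4$ for some $\theta=\theta(n)$.

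By Lemma \ref{tools}(iv), for each small $\tau$ there is thus $r'>0$ such that $\tau(x,r)\le\tau$ implies $\tau(x,\theta r)\le\tau$ for $r\le r'$. If $r'$ is small, then $\tau(x,r)\le\tau$ for $r\in[\theta r',r']$ by Lemma \ref{eigen}, and hence for all $r\le r'$. This induction also shows that $T_{x,r}$ is defined. It follows that $\tau(x_i,Rr_i)\to0$ for every $R$. So each limit of $u_{x_i,r_i}$ is harmonic with $Q=I$, and is a linear isometry.

Consequently $T_{x,r}T_{x,s}^{-1}$ is as close to orthogonal as we wish for $r/2\le s\le r\le r_0$, if $r_0$ is small. This gives \eqref{slow}, and the lower bound for $|u_{x,r}(x')|$ follows in the same way. Thus $F$ separates points at distance at most $r_0$. It separates the others because it is an $o(1)$-Gromov-Hausdorff approximation. Invariance of domain completes the proof.
\end{proof}

We take $r_0$ dyadic and decrease it when necessary. The area formula on rectifiable spaces \cite{AK,GP,MN} now gives
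\begin{equation}\label{area}
F_*(\sqrt{\det A}\,m)=\vol_g.
\end{equation}

For $\xi\in\R^{n,1}$ put $v_\xi=\langle\xi,V\rangle$ and
$$E(\xi,\xi)=\langle\xi,\xi\rangle+v_\xi^2-|\nabla v_\xi|^2.$$
This form vanishes for the inclusion of $\HH^n$. Norms at $x$ refer to the Euclidean product $\langle\,,\rangle+2\langle\cdot,F(x)\rangle^2$. Define
$$\eta=\epsilon+|\lambda-n|+\int_X|E|\,dm,\qquad\cE(r)=\eta+\sup_x\fint_{B_r(x)}|E|.$$
Then $|E|\le C$ and $\eta\to0$. By a covering argument, $\cE(r)$ and $\cE(2r)$ are comparable. With $W=dF(\nabla\varphi)$, direct computation gives
\begin{gather}
E=(g-\varphi^2A)-\varphi(F\otimes W+W\otimes F)+(\varphi^2-1-|\nabla\varphi|^2)F\otimes F,\label{dec}\\
-\tfrac12\Delta E(\xi,\xi)=\mu(v_\xi)+\big((\lambda-n)(|\nabla v_\xi|^2+\tfrac\lambda nv_\xi^2)-\rho|\nabla v_\xi|^2\big)m.\label{bochE}
\end{gather}
At $(x,r)$ and for $|\xi|\le1$, the right side of \eqref{bochE} becomes $\mu(r^{-1}v_\xi)$ plus a term of mass at most $C\eta r^\gamma$ on $B_R$. A cut-off function and \eqref{w1q} give
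\begin{equation}\label{massE}
\mu(r^{-1}v_\xi)(B_R)+|\Delta E|(B_R)+\|E\|_{L^q(B_R)}\le C\cE(r).
\end{equation}

\begin{Lem}\label{lip}
We have $E\ge-C\eta$ and $|\varphi-1|\le C\eta$, and $F$ is $(1+C\eta)$-Lipschitz. Where $d(F,y)\le1$, we have $|E|\le C(\eta+|E|_{T_y}|)$.
\end{Lem}

\begin{proof}
The first claim is the local bound for the subsolutions $-E(\xi,\xi)$. By \eqref{dec} it gives $\varphi^2\ge1-C\eta$ and $\varphi^2A\le(1+C\eta)g$, and hence the Lipschitz bound. By \eqref{phi}, $\Delta\varphi\ge\lambda\varphi-n(1+C\eta)/\varphi$, so $\varphi\le1+C\eta$ by the maximum principle. Thus $E(F,F)\le C\eta$. The last claim follows, since $E+C\eta\ge0$ and $\R^{n,1}=\R F\oplus T_y$.
\end{proof}

\subsection{Volume pinching}
Put $\hat c_x=\cosh d(F(x),F(\cdot))$ and
$$\delta(x,r)=r^{-n}|\sigma_x|(B_r(x))+\eta r^\gamma.$$

\begin{Lem}\label{pinch}
{\rm(i)} $\sum_{r\le1/2}\delta(x,r)\le C\eta$ for every $x$.

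{\rm(ii)} $\fint_{B_r(x)}|c_x-\hat c_x|\le Cr^2\cE(r)$ for $r\le1$.

{\rm(iii)} Let $2Rr\le\frac12$. At $(x,r)$ there is a function $b$ on $B_R$ with $|b|+|\nabla b|\le C$, $\Delta b=n(1+r^2b)$, and
$$\|b-r^{-2}(c_x-1)\|_{W^{1,1}(B_R)}+\mu(b)(B_R)\le C\delta(x,2Rr).$$
\end{Lem}

\begin{proof}
By Lemma \ref{lip}, $w=c_x+v_{F(x)}+C\eta=c_x-\varphi\hat c_x+C\eta$ is non-negative on $B_{20}(x)$, and $w(x)\le C'\eta$. By Lemma \ref{lap}, $\Delta w-nw$ is bounded above by a function of $L^p$-norm $O(\eta)$. The weak Harnack inequality gives $\int_{B_4(x)}|c_x-\hat c_x|\le C\eta$.

Define $\Theta(s)=(\omega_n\sinh^ns)^{-1}\int_{B_s(x)}c_x\,dm$. It equals $1$ on $\HH^n$, and $\Theta(0+)\le1$. Testing $\sigma_x$ with radial functions gives, for almost every $s$,
\begin{equation}\label{Theta}
\sigma_x(B_s(x))=-\omega_n\sinh^ns\,\tanh s\;\Theta'(s).
\end{equation}
By Lemma \ref{lap}, $\Theta(s)\ge\Theta(s')-C\epsilon$ for $s\le s'\le2$.

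Let $\chi$ be a non-increasing Lipschitz function, equal to $1$ up to $\cosh1$ and to $0$ from $\cosh2$ on. Since $F_*m\ge(1-C\eta)\vol$,
$$\int\chi(c_x)c_x\,dm\ge\int\chi(\hat c_x)\hat c_x\,dm-C\eta\ge\int_{\HH^n}\chi(\cosh d)\cosh d-C\eta,$$
where $d$ is the distance from $F(x)$. Hence $\Theta(s')\ge1-C\eta$ for some $s'\in[1,2]$, and so $\Theta\ge1-C\eta$ on $(0,1]$. Now \eqref{Theta} and Lemma \ref{lap} give $\int_0^1s^{-n-1}|\sigma_x|(B_s(x))\,ds\le C\eta$, which is (i).

Let $I_r=\int_{\HH^n}(\cosh r-\cosh d)_+$. The bound on $\Theta$ and \eqref{area} give, respectively,
$$\int_{B_r(x)}(\cosh r-c_x)\ge(1-C\eta)I_r,\qquad\int_{B_r(x)}(\cosh r-\hat c_x)\le I_r+Cr^{n+2}\cE(r).$$
Since $c_x-\hat c_x\ge-C\eta r^2$ on $B_r(x)$, subtraction proves (ii).

For (iii), solve the equation on $B_{2R}$ with boundary values $r^{-2}(c_x-1)$. Lemma \ref{tools}(iii),(ii) give the $W^{1,1}$ and Lipschitz bounds. The expression $P=|\nabla b|^2-2b-r^2b^2$ vanishes when $b$ is replaced by $r^{-2}(c_x-1)$. So $\|P\|_{L^1(B_{3R/2})}\le C\delta(x,2Rr)$. Now test $\mu(b)=\frac12\Delta P+r^2\rho|\nabla b|^2m$ with a cut-off function.
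\end{proof}

\subsection{Scales above a power of $\eta$}\label{s-large}
Fix a smooth function $\kappa\ge0$ that vanishes on $[1,\infty)$ and has $\int_{\R^n}\kappa(|z|^2)\,dz=1$. Define a smooth tensor on $M$ by
$$k_r(y)=r^{-n}\int\kappa\big(d(y,F)^2/r^2\big)\,E|_{T_y}\,dm.$$

\begin{Prop}\label{large}
Fix $K\ge1$. Then $\cE(r)\le C\eta\ln(2/r)$ for $\eta^K\le r\le1$. For dyadic $r_1\in[\eta^K,r_0]$, there is an $e^{C\eta}$-bi-Lipschitz diffeomorphism $(M,g+k_{r_1})\to(M,g)$.
\end{Prop}

\begin{proof}
\emph{Step 1.} Work at $(x,r)$, and fix $R$ and the dyadic number $L\ge 10R$. Put $\hat u=r^{-1}\Pi_{F(x)}V$ and $\hat S(z)=\mu(z\cdot\hat u)(B_R)$. For $x'\in B_R$ and $z=r^{-1}\Pi_{F(x)}F(x')$, we claim that
\begin{equation}\label{split}
\hat S(z)\le C\big(\delta(x,Lr)+\delta(x',Lr)+\cE(r)^2+r^2\cE(r)\big).
\end{equation}
Let $b,b'$ be given by Lemma \ref{pinch}(iii) at $x,x'$, with radius $3R$, and let
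$$v=r^{-2}\langle F(x')-F(x),V\rangle=r^{-2}\varphi(\hat c_x-\hat c_{x'}).$$
By Lemmas \ref{lip} and \ref{pinch}, $f=v-b+b'$ satisfies $\|f\|_{L^1(B_{2R})}\le C\cE(r)$ and $|\Delta f-nr^2f|\le C\eta$. Thus $\mu(f)(B_R)\le C\cE(r)^2$ by \eqref{mub}. Also $v-z\cdot\hat u$ is a bounded multiple of $v_{F(x)}$, and $\mu(v_{F(x)})(B_R)\le Cr^2\cE(r)$ by \eqref{massE}. This proves \eqref{split}.

\emph{Step 2.} Suppose $\cE(r)\le\sqrt\eta$. By \eqref{area}, the points $z$ above fill a bounded set of measure at least $1/C$. So the quadratic form $\hat S$ has norm at most $C(\eta+(\sqrt\eta+r^2)\cE(r))$. By \eqref{bochE}, the same bound holds for the mass of $\Delta E|_{T_{F(x)}}$ on $B_1$.

Choose $\theta$ with $C\theta\le\frac12$ in \eqref{decay}, and sum that inequality over the scales $\theta^lr_0$. The sum of the oscillations controls the change of the means. With the last claim of Lemma \ref{lip}, the numbers $\cE_j=\cE(\theta^jr_0)$ therefore satisfy
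$$\cE_j\le C\eta(j+1)+C\sum_{l<j}(\sqrt\eta+\theta^{2l})\cE_l,$$
provided $\cE_l\le\sqrt\eta$ for $l<j$. For $j=O(\ln\frac1\eta)$, Gronwall's inequality gives $\cE_j\le C\eta(j+1)\le\sqrt\eta$. The first assertion follows by induction.

\emph{Step 3.} Let $r_1<r\le r_0$ be dyadic. Take a partition of unity $\{\chi_a\}$ on $M$, subordinate to balls $U_a$ of radius $2r$ with bounded overlap, and with scale-invariant derivative bounds. By Step 2, $|T_{x,s}|\le2$ for $\eta^K\le s\le r_0$. So $\diam F^{-1}(U_a)\le Cr$ by Lemma \ref{transf}. Choose $x_a\in F^{-1}(U_a)$ where $\delta(\cdot,Lr)$ is at most twice its infimum on that set.

Work at $(x_a,r)$, in the chart $z=r^{-1}\Pi_{F(x_a)}y$, with $R$ large enough to contain all supports below. The metric $r^{-2}g$ is $I+O(r^2)$ in $C^1$. The radial function $2^n\kappa(4|z|^2)-\kappa(|z|^2)$ has integral zero, so it equals $\Delta_{\R^n}\psi$ for some $\psi\in C_c^\infty$. Moreover
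$$\Delta(\psi(\hat u-z))=(\Delta_{\R^n}\psi)(\hat u-z)+O(|E|+r^2),$$
and $\int_{B_R}|E|^2\le C\cE(r)^q$ by \eqref{massE}. Integrating by parts and using \eqref{bochE}, we get
$$(k_{r/2}-k_r)_{jk}(z)=-2\int\psi(\hat u-z)\,d\mu(\hat u_j,\hat u_k)+O\big(\cE(r)^q+r^\gamma\cE(r)\big).$$
Let $\Lambda=(\hat S+\eta r^\gamma I)^{1/2}$, so that $|\Lambda|^2\le C\cE(r)$. By positivity of $\mu$, the integral term is $\Lambda c(z)\Lambda$ with $\|c\|_{C^2}\le C$.

Define $Y_{a,r}$ by \eqref{Y}, with $\ell=\Lambda z$ and coefficient matrix $\chi_ac$. Then $\|Y_{a,r}\|_{C^1(M,g)}\le C\cE(r)$. By \eqref{LY}, \eqref{split} and the choice of $x_a$, at $y=F(x')\in U_a$ we have
$$|\mathcal L_{Y_{a,r}}g-\chi_a(k_{r/2}-k_r)|\le C\big(\delta(x',Lr)+\cE(r)^q+r^\gamma\cE(r)\big).$$
Let $Y$ be the sum over $a$ and $r$. Since $|k_{r_0}|\le C\eta$, Lemma \ref{pinch}(i) and Step 2 give $\mathcal L_Yg=k_{r_1}+O(\eta)$ and $\|Y\|_{C^1}\le C\eta\ln^2\frac1\eta$. The diffeomorphism $y\mapsto\exp_yY(y)$ pulls $g$ back to $g+\mathcal L_Yg+O(\|Y\|_{C^1}^2)=g+k_{r_1}+O(\eta)$.
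\end{proof}

\subsection{The entropy deficit controls $\eta$}\label{s-ent}

\begin{Prop}\label{entropy}
$\eta\le C\epsilon$.
\end{Prop}

\begin{proof}
Suppose that $\epsilon/\eta\to0$ along a subsequence. Proposition \ref{large} with $K=2$, together with $|E|\le C$, gives $\cE(r)\le C\eta r^{-1/2}$ for all $r\le1$. By \eqref{phi}, $|\Delta\varphi|\le C(\eta+|E|)$. Hence $(\varphi-1)/\eta$ is uniformly H\"older continuous, by \eqref{decay}, and
$$\int|\nabla\varphi|^2\le\|\varphi-1\|_{L^\infty}\|\Delta\varphi\|_{L^1}\le C\eta^2.$$
Passing to a subsequence, we may assume that $(\lambda-n)/\eta\to l$, that $(\varphi-1)/\eta\to f$ uniformly and weakly in $W^{1,2}$, and that $(g-A)/\eta\to k$ and $E/\eta\to\bar E$ weakly in $L^q_{\rm loc}$. Put $\tau=\tr k$, and let $y$ be the position vector of $\HH^n$. Since $dF$ converges strongly, \eqref{dec} and \eqref{phi} give
$$\bar E=k-2fg_0-(y\otimes\nabla f+\nabla f\otimes y)+2f\,y\otimes y,\qquad\Delta f=l+\tau.$$
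By \eqref{bochE}, $-\frac12\Delta\bar E-l(g_0+y\otimes y)\ge0$ in distributions, where $\Delta$ acts on components in $\R^{n,1}$.

For a tangential tensor $k'$, the tangential part of this Laplacian is $-\nabla^*\nabla k'+2k'$. For $y\otimes\nabla f$ it is $2\nabla^2f$, and for $f\,y\otimes y$ it is $2fg_0$. The tangential part of the inequality is therefore
\begin{equation}\label{lin}
\bar\mu:=\tfrac12\nabla^*\nabla k-k+\tau g_0+2\nabla^2f\ge0,\qquad\int_M\tr\bar\mu=(n-1)\int_M\tau.
\end{equation}

We next show that $\int\tau\le0$. By \eqref{bochE} and the Gaussian bounds, for fixed $t\in(0,1)$,
\begin{equation}\label{lsc}
E\ge e^{t\Delta}E-C\eta t^{\gamma/2},
\end{equation}
and $e^{t\Delta}E/\eta\to e^{t\Delta}\bar E$ locally uniformly. Consider the smooth tensor on $M$
$$\omega_t=(e^{t\Delta}\bar E)|_{T\HH^n}+(2e^{t\Delta}f-\alpha_t)g_0,\qquad\alpha_t=2\|e^{t\Delta}f-f\|_{L^\infty}+2Ct^{\gamma/2}.$$
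By \eqref{dec} and \eqref{lsc}, $A\le(g+\eta\omega_t)^{-1}$ for $i$ large. So $F:X\to(M,g+\eta\omega_t)$ is $1$-Lipschitz. Counting orbit points and using \eqref{kkw}, we get
$$n-1-\epsilon\le h(X)\le h(g+\eta\omega_t)=n-1-\eta\,\frac{n-1}{2n}\fint\tr\omega_t+o(\eta).$$
Thus $\int\tr\omega_t\le0$, and $t\to0$ gives $\int\tau\le0$.

Now \eqref{lin} yields $\bar\mu=0$ and $\int\tau=0$, whence $l=0$. The trace of $\bar\mu=0$ reads $\Delta\tau=2(n+1)\tau$, so $\tau=0$. Then $f=0$, because $\int f=0$, and $\nabla^*\nabla k=2k$. If $n\ge3$, then $k=0$ by \eqref{koiso}. If $n=2$, then \eqref{koiso} gives $\dv k=0$. By \eqref{TT}, $k$ is orthogonal to all trace-free divergence-free tensors, so again $k=0$.

Hence $\bar E=0$, and \eqref{lsc} shows that $E\ge-o(\eta)$. Together with the weak convergence, this gives $\int|E|=o(\eta)$. All three terms in the definition of $\eta$ are then $o(\eta)$, a contradiction.
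\end{proof}

\subsection{Directional estimates at small scales}\label{s-small}
Call a non-negative function $\s(x,r)$ of a point and a dyadic scale \emph{summable} if there are $K,C$ such that
$$\sum_{r\le\eta^K}\s(x,r)\le C\eta\qquad\text{for all }x.$$
Examples are $r^\gamma$ and $\delta(x,Lr)$. If $a\le C$ is non-negative, $\s$ is summable, and $\theta<1$ is dyadic, then
\begin{equation}\label{rec}
a(x,\theta r)\le\tfrac12a(x,r)+\s(x,r)\ \text{ for }r\le\eta^K\quad\Longrightarrow\quad a\text{ is summable}.
\end{equation}
Indeed, the initial values contribute $O(\eta)$ once $K$ is increased.

In this subsection we work at $(x,r)$ with $r\le\eta^K$. The letter $\s$ denotes a summable function, at least $r^\gamma$, which may increase from line to line, as may $K$. Let $Z$ be the gradient of $\frac12d(x,\cdot)^2$ in the rescaled space. Take $b$ from Lemma \ref{pinch}(iii) on a large ball, and put $H=\nabla^2b-\mathrm{Id}$ and $P=|\nabla b|^2-2b$. That lemma and \eqref{w1q} give, on any fixed $B_R$,
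\begin{equation}\label{bs}
\|Z-\nabla b\|_{L^1}+\|P\|_{W^{1,1}}+\|H\|_{L^2}^2+\mu(b)(B_R)\le\s.
\end{equation}
For $v=\xi\cdot u$ with $|\xi|\le C$ we have, up to terms of mass $O(r^\gamma)$,
\begin{equation}\label{laps}
\Delta|\nabla v|^2=2\mu(v),\qquad\Delta(\nabla b\cdot\nabla v)=2\mu(b,v).
\end{equation}
In particular $\mu(\xi\cdot u)(B_R)\le o(1)|\xi|^2$, by Lemma \ref{transf}.

\begin{Lem}\label{homog}
For fixed $R$ there is a matrix $J=I+o(1)$ such that
$$\|Zu-Ju\|_{L^1(B_R)}+\|\nabla b\cdot\nabla u-Ju\|_{W^{1,1}(B_R)}\le\sqrt\s.$$
\end{Lem}

\begin{proof}
Let $\beta(r)=\min_{J,c}\|Zu-Ju-c\|_{L^1(B_1)}$, attained at $(J_r,c_r)$. By Lemma \ref{transf}, $J_r=I+o(1)$ and $c_r=o(1)$. By \eqref{bs} and \eqref{laps}, the Laplacian of $\nabla b\cdot\nabla u-J_ru-c_r$ has mass at most $\sqrt\s$. So this function is $\sqrt\s$-close in $L^1(B_1)$ to a harmonic one.

By compactness and Taylor's formula, for fixed $\theta$, a harmonic function of unit $L^1(B_1)$-norm is $C\theta^2$-close on $B_\theta$ to an affine function of $u$, with $C$ independent of $\theta$. Also $u_{x,\theta r}=\theta^{-1}T'u$ with $T'$ almost orthogonal. Hence $\beta(\theta r)\le C\theta\beta(r)+\sqrt\s$. For small $\theta$, \eqref{rec} shows that $\beta^2$ is summable.

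Comparing the scales $r$ and $r/2$ gives $c_{r/2}=2T'c_r+O(\sqrt\s)$. So $|c_r|\le\frac23|c_{r/2}|+\sqrt\s$. Since $c_r$ is bounded, iteration towards smaller scales shows that $|c_r|^2$ is summable. This proves the first bound on $B_1$, and a change of scale gives it on any $B_R$. The second follows from \eqref{bs}, \eqref{laps} and \eqref{w1q}.
\end{proof}

Let $S$ be the matrix of the form $\xi\mapsto\mu(\xi\cdot u)(B_1)$.

\begin{Lem}\label{major}
There is a summable $\s_0\ge r^\gamma$ such that $\Lambda=\Lambda_{x,r}=(S+\s_0I)^{1/2}$ satisfies $|\Lambda|=o(1)$ and
$$\|\Lambda^{-1}(Q-I)\Lambda^{-1}\|_{W^{1,1}(B_{20})}\le C,\qquad\|\nabla^2(\xi\cdot u)\|_{L^2(B_{20})}\le C|\Lambda\xi|.$$
\end{Lem}

\begin{proof}
Fix a unit vector $\xi$ and put $v=\xi\cdot u$, $S(t)=t^{2-n}\mu(v)(B_t)$ and $\Omega(t)=\osc_t|\nabla v|^2$. By \eqref{laps} and a cut-off function,
\begin{equation}\label{SO}
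S(8)\le C\Omega(16)+\s.
\end{equation}

\emph{Step 1.} Let $\psi$ be a smooth function vanishing on $[\frac32,\infty)$, and let $\tilde\psi(t)=2t\psi'+(n-2)\psi$. We claim that
\begin{equation}\label{scal}
\Big|\int\tilde\psi(b)\,d\mu(v)\Big|\le C(\psi)\big(o(1)S(8)+\vartheta\big),\qquad\vartheta=\sqrt{\s S(8)}+\s.
\end{equation}
Put $\phi=\tilde\psi'=2t\psi''+n\psi'$. By \eqref{bs}, up to $L^1$-errors $\s$,
$$\Delta\psi(b)=\phi(b),\qquad\Delta\tilde\psi(b)=\dv(\phi(b)\nabla b).$$
Let $U=\nabla^2v(\nabla b)$ and $U'=H(\nabla v)$. Then
$$\int\tilde\psi(b)\,d\mu(v)=-\int\phi(b)\,U\cdot\nabla v+O(\s).$$
The function $w=\nabla b\cdot\nabla v-v$ has $\nabla w=U+U'$ and $|\Delta w|(B_8)\le C\vartheta$. On the other hand $U-U'=[\nabla b,\nabla v]+\nabla v$, whose divergence is
$$\nabla b\cdot\nabla\Delta v-\nabla v\cdot\nabla\Delta b+\Delta v=O(r^2).$$
So $\dv U'$ has mass at most $C\vartheta$. Since $H(\nabla b)=\frac12\nabla P$,
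$$\int\phi(b)U'\cdot\nabla v=\int U'\cdot\nabla(\phi(b)v)-\tfrac12\int v\phi'(b)\nabla P\cdot\nabla v=O(\vartheta).$$
Let $w_0$ be the harmonic replacement of $w$ on $B_6$. Then $\|w-w_0\|_{W^{1,1}}\le C\vartheta$, and so
$$\int\tilde\psi(b)\,d\mu(v)=-\int\phi(b)\nabla w_0\cdot\nabla v+O(\vartheta)=-2\int\psi(b)\,d\mu(w_0,v)+O(\vartheta).$$

By Lemma \ref{homog}, $\|w-\zeta\cdot u\|_{W^{1,1}(B_6)}\le\sqrt\s$ for some $\zeta$. As $\nabla w=U+U'$, we have $|\zeta|^2\le CS(8)+\s$. Applying \eqref{mub} to $w_0-\zeta\cdot u$ gives
$$\mu(w_0)(B_2)\le o(1)|\zeta|^2+\s\le o(1)S(8)+\s.$$
The Cauchy-Schwarz inequality proves \eqref{scal}.

\emph{Step 2.} Take $0\le\psi\le1$ with $\psi=1$ on $(-\infty,1]$. The derivative of $t^{2-n}\int\psi(b/t^2)\,d\mu(v)$ is $-t^{1-n}\int\tilde\psi(b/t^2)\,d\mu(v)$. Integrate over $[\theta/2,1]$, and use \eqref{scal} for $\psi(\cdot/t^2)$ together with \eqref{SO}. For any fixed $\theta,\tau\in(0,1)$ we obtain
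$$S(1)\le2^nS(\theta)+\tau\Omega(16)+\s.$$
By \eqref{decay}, we can fix a dyadic $\theta$ such that
$$\Omega(16\theta)\le2^{-n-3}\Omega(16)+C_\theta S(1)+\s.$$
Choose $N=2^{n+1}C_\theta$ and $\tau=1/(8N)$. The two inequalities give
$$\Omega(16\theta)-NS(\theta)\le2^{-n-2}\big(\Omega(16)-NS(1)\big)+\s.$$
The normalizations at the scales $r$ and $\theta r$ differ by an almost orthogonal matrix. So \eqref{rec} applies to $\sup_{|\xi|=1}(\Omega(16)-NS(1))_+$, and
$$\Omega(16)\le NS(1)+\s.$$
Using this and \eqref{SO} at the scales $r$ and $8r$, we get $\Omega(64)+S(64)\le CS(1)+\s$. The mean of $|\nabla v|^2$ on $B_1$ is $1$. Hence \eqref{w1q} gives
$$\big\||\nabla v|^2-1\big\|_{W^{1,1}(B_{20})}+\|\nabla^2v\|^2_{L^2(B_{20})}\le CS(1)+\s.$$
Take $\s_0$ to be this last $\s$. The lemma follows by homogeneity and polarization.
\end{proof}

\begin{Lem}\label{two}
There is a summable $\s_1$ such that for all $x'\in B_{10}$,
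$$|\Lambda u(x')|^2\le\s_1(x,r)+\s_1(x',r).$$
\end{Lem}

\begin{proof}
Here $\s$ stands for $\s(x,r)+\s(x',r)$, and primes denote objects at $x'$. Put $f=b-b'$. By \eqref{bs}, $\mu(f)(B_4)+\|\nabla^2f\|_{L^2(B_4)}^2\le\s$. The gradient of $\nabla b\cdot\nabla f-f$ is $H(\nabla f)+\nabla^2f(\nabla b)$. So by the Poincar\'e inequality, $Zf-f$ is $\sqrt\s$-close to a constant in $L^1(B_2)$.

Write $f=\xi\cdot u+c+f_1$, with $f_1$ orthogonal to $1$ and $u$ in $L^2(B_1)$. The coefficients are bounded. By Lemma \ref{homog}, there are $\zeta,c_1$ with
$$\|Zf_1-f_1-\zeta\cdot u-c_1\|_{L^1(B_2)}\le\sqrt\s.$$
We claim that $N:=\|f_1\|_{L^1(B_2)}+|\zeta|+|c_1|\le C\sqrt\s$.

Let $\phi=(2-d)_+e^{-(n+2)d}$, where $d=d(x,\cdot)$. Then $-Z\phi-(n+2)\phi\ge1/C$ on $B_2\setminus B_1$. By \eqref{bs}, $\int Z(\phi|f_1|)\ge-(n+1)\int\phi|f_1|-\s$. Since $Z|f_1|\le|f_1|+|Zf_1-f_1|$, we get
\begin{equation}\label{rad}
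\|f_1\|_{L^1(B_2)}\le C\|f_1\|_{L^1(B_1)}+C\|Zf_1-f_1\|_{L^1(B_2)}+\s.
\end{equation}
If the claim fails along a sequence, divide by $N$ and pass to a limit. We obtain a harmonic function on the Euclidean ball $B_2$, orthogonal on $B_1$ to affine functions, with $z\cdot\nabla f_1-f_1=\zeta\cdot z+c_1$. Expansion in homogeneous polynomials shows that $f_1$, $\zeta$ and $c_1$ vanish in the limit. By \eqref{rad}, this contradicts the normalization, and the claim holds.

By \eqref{mub} and Lemma \ref{tools}(ii), $\mu(f_1)(B_1)+\sup_{B_1}|\nabla f_1|^2\le\s$. Hence $|\Lambda\xi|\le\sqrt\s$. For $v=\xi\cdot u$, Lemma \ref{major} now gives
$$\|Q\xi-\xi\|_{W^{1,1}(B_1)}+\|\nabla^2v\|_{L^2(B_1)}\le\sqrt\s.$$

It remains to compare $\xi$ with $u(x')$. Write $\approx$ for equality up to $O(\sqrt\s)$ in $L^1(B_1)$. The components of $u-u(x')v_{F(x)}/v_{F(x)}(x')$ are linear functions of $V$ that vanish at $x'$. So this map is obtained from $u'$ by a matrix, which is bounded with bounded inverse. It differs from $u-u(x')$ by $O(r)$ in the Lipschitz norm. Lemma \ref{homog} at $x'$ thus gives $Z'u\approx J''(u-u(x'))$ for some $J''$, and
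$$\xi\approx\nabla f\cdot\nabla u\approx Zu-Z'u\approx Ju-J''(u-u(x')).$$
All coefficients of the affine map $z\mapsto Jz-J''(z-u(x'))-\xi$ are therefore $O(\sqrt\s)$. At $z=u(x')$ this gives $Ju(x')\approx\xi$. Next, by Lemma \ref{homog} and the product rule,
\begin{align*}
J\xi\approx JQ\xi&\approx\nabla v\cdot\nabla(\nabla b\cdot\nabla u)\\
&=Q\xi+\nabla b\cdot\nabla(Q\xi)+\big(H(\nabla v)-\nabla^2v(\nabla b)\big)\cdot\nabla u\approx\xi.
\end{align*}
Since $J=I+o(1)$, we conclude that $u(x')\approx\xi$. The lemma follows.
\end{proof}

\subsection{Smoothing and construction of the bi-Lipschitz map}\label{s-flow}
Fix $K\ge2$ large enough for \S\ref{s-small}, and let $r_1$ be the largest dyadic number not exceeding $\eta^K$. For $r\le r_1$ we use the chart
$$z_{x,r}(y)=r^{-1}\varphi(x)T_{x,r}\Pi_{F(x)}y.$$
On fixed balls at $(x,r)$, the map $z_{x,r}\circ F=\varphi(x)u/\varphi$ equals $u+O(r)$ in the Lipschitz norm. Since $F$ is a homeomorphism, Lemma \ref{transf} shows that the preimage of $\{|z|\le R\}$ lies in $B_{R+1}$. By \eqref{slow}, $|T_{x,r}|\le Cr^{-1/100}$, and clearly $|T_{x,r}^{-1}|\le C$. So the transition between two such charts at scale $r$, with centers at distance $O(r)$, is $o(1)$-close in every $C^k$ to a Euclidean motion.

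For $t\le r_1$, we define $g_t(y)$ as an inner product $\sg$ on $T_y$ that solves
\begin{equation}\label{fix}
\sg^{-1}=\frac{\int\kappa(t^{-2}|\exp_y^{-1}F|^2_\sg)\,A|_{T_y}\,dm}{\int\kappa(t^{-2}|\exp_y^{-1}F|^2_\sg)\,dm}
\end{equation}
and lies within a factor $2$ of $|T_{F^{-1}(y),t}\,\cdot\,|^2$. Thus the averaging kernel is round for the metric that it produces.

\begin{Lem}\label{smooth}
This solution exists, is unique, and is smooth in $(y,t)$. For dyadic $r\le r_1$, let $\sg(z,s)$ be the matrix of $r^{-2}g_{sr}$ in the chart $z_{x,r}$. On $\{|z|\le10,\ \frac12\le s\le1\}$,
$$\sg=I+\Lambda c\Lambda\ \text{ with }\ \|c\|_{C^3}\le C,\qquad\|\partial_\xi\sg\|_{C^1}\le C|\Lambda\xi|\ \text{ for all }\xi\in\R^n.$$
\end{Lem}

\begin{proof}
In the chart, \eqref{fix} is an equation $G=\mathcal G(z,s,G)$ for $G=\sg^{-1}$. The curvature of $\HH^n$ and the variation of $\varphi$ contribute errors $O(r|T_{x,r}|)$. So for $\frac13\le G\le3$,
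\begin{equation}\label{calG}
\mathcal G=\frac{\int\phi(u-z)\,Q\,dm}{\int\phi(u-z)\,dm}+O(r^{1/2})\ \text{ in }C^3,\qquad\phi(w)=\kappa(s^{-2}w\cdot G^{-1}w).
\end{equation}
Since $\Lambda^2\ge r^{1/2}$, Lemma \ref{major} gives $\mathcal G=I+\Lambda\mathcal C\Lambda$ with $\|\mathcal C\|_{C^3}\le C$. As $|\Lambda|=o(1)$, the map $\mathcal G$ is a contraction in $G$. This gives existence, uniqueness and smoothness, and the first estimate for $G$. The same estimate holds for its inverse.

Let $v=\xi\cdot u$, and let $\psi$ be smooth and supported in $\{|w|\le15\}$. Then
\begin{gather*}
(\partial_\xi\psi)(u)=\nabla v\cdot\nabla(\psi(u))-D\psi(u)(Q-I)\xi,\\
\nabla v\cdot\nabla Q_{jk}=\nabla u_j\cdot\nabla(Q\xi)_k+\nabla u_k\cdot\nabla(Q\xi)_j-2\nabla^2v(\nabla u_j,\nabla u_k).
\end{gather*}
Integration by parts and Lemma \ref{major} give
$$\Big|\int(\partial_\xi\psi)(u)\,Q\,dm\Big|+\Big|\int(\partial_\xi\psi)(u)\,dm\Big|\le C\|\psi\|_{C^1}|\Lambda\xi|.$$
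Apply this to $\phi(\cdot-z)$ and its derivatives in $(z,s,G)$. We get $\|\partial_\xi\mathcal G\|_{C^1}\le C|\Lambda\xi|$. The second estimate follows from $\partial_\xi G=(1-\partial_G\mathcal G)^{-1}\partial_\xi\mathcal G$.
\end{proof}

\begin{Lem}\label{field}
Let $\chi$ be smooth and supported in $\{|z|<10\}$, with $\|\chi\|_{C^2}\le C$. There are vector fields $Y_s$, smooth in $(z,s)$ and supported in the support of $\chi$, such that
$$|\mathcal L_{Y_s}\sg+\chi\,s\partial_s\sg|\le C|\Lambda z|^2,\qquad|Y_s|\le o(1)|\Lambda z|.$$
\end{Lem}

\begin{proof}
Let $\Gamma_z$ denote the Christoffel symbols of $\sg(\cdot,s)$. By the two estimates of Lemma \ref{smooth},
$$|\Gamma_z(\xi,\xi')|\le C|\Lambda\xi||\xi'|,\qquad|\Gamma_z-\Gamma_0|\le C|\Lambda z|.$$
Put $\ell=\Lambda(z+\frac12\Gamma_0(z,z))$. Its Hessian for $\sg$ is $\Lambda(\Gamma_0-\Gamma_z-\Gamma_0(z,\Gamma_z))$. Hence
$$|\ell|+|\nabla^2\ell|\le C|\Lambda z|.$$
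Moreover $d\ell=(I+\Lambda\Gamma_0(z,\Lambda^{-1}\cdot))\Lambda\,dz$, and the first factor is $I+o(1)$ in $C^2$. Since $s\partial_s\sg=\Lambda(s\partial_sc)\Lambda$, we can write $-\chi\,s\partial_s\sg=\sum a_{jk}\,d\ell_j\otimes d\ell_k$, with $a$ symmetric and $\|a\|_{C^2}\le C$. Define $Y_s$ by \eqref{Y}. Then $|Y_s|\le C|\Lambda||\Lambda z|$, and \eqref{LY} gives the other bound.
\end{proof}

\begin{Prop}\label{flow}
There is an $e^{C\eta}$-bi-Lipschitz homeomorphism $(M,g_{r_1})\to X$. If $X$ is a smooth Riemannian manifold, it can be chosen to be a diffeomorphism.
\end{Prop}

\begin{proof}
\emph{Step 1: the flow.} For each dyadic $r\le r_1$, take a maximal $r$-separated set $\{x_a'\}$ in $X$. Bump functions in the charts $z_{x_a',r}$ yield a smooth partition of unity $\{\chi_a\}$ on $M$. It has bounded overlap, is bounded in $C^2$ in these charts, and $\chi_a$ is supported in $F(B_{3r}(x_a'))$. Choose $x_a\in B_{4r}(x_a')$ where $\s_1(\cdot,r)$ is at most twice its infimum on that ball. Put $e_{a,r}(y)=|\Lambda_{x_a,r}z_{x_a,r}(y)|$.

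Apply Lemma \ref{field} to $\chi_a$ at $(x_a,r)$, and sum over $a$. For $t\in(r/2,r]$ we obtain vector fields $Y_t$ on $M$ with
\begin{equation}\label{Yt}
|\mathcal L_{Y_t}g_t+t\partial_tg_t|_{g_t}\le Ce_r^2,\qquad|Y_t|_{g_t}\le o(1)\,r\,e_r.
\end{equation}
Here $e_r(y)\le1$ is the maximum of $e_{a,r}(y)$ over those $a$ for which $y$ lies in the support of $\chi_a$. Solve $t\partial_t\Phi_t=Y_t\circ\Phi_t$ for $0<t\le r_1$, with $\Phi_{r_1}=\mathrm{id}$.

\emph{Step 2: summation along a trajectory.} Fix $y\in M$. Put $x(t)=F^{-1}\Phi_t(y)$ and $\bar e_r=\sup_{r/2<t\le r}e_r(\Phi_t(y))$. By \eqref{Yt} and Lemma \ref{transf}, $x(t)$ converges to a point $x$ as $t\to0$, and $d(x(t),x)\le t$.

During the time interval $(r'/2,r']$, the trajectory moves by $o(1)\bar e_{r'}$ in the chart $z_{x,r'}$. By \eqref{slow}, for $t\le r$,
$$|z_{x,r}(\Phi_t(y))|\le o(1)\sum_{r'\le r}(r'/r)^{1/2}\bar e_{r'}.$$
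If $t\in(r/2,r]$ and $\Phi_t(y)$ lies in the support of $\chi_a$, then $x\in B_{4r}(x_a')$. Lemma \ref{two} and the choice of $x_a$ give $e_{a,r}(F(x))^2\le C\s_1(x,r)$. Hence
$$\bar e_r\le C\sqrt{\s_1(x,r)}+o(1)\sum_{r'\le r}(r'/r)^{1/2}\bar e_{r'}.$$
The operator in the last term is positive and has norm at most $\frac12$ on $\ell^\infty$ and on $\ell^2$. Iterating the inequality gives $\sum_r\bar e_r^2\le C\eta$. By \eqref{Yt},
\begin{equation}\label{unif}
e^{-C\eta}g_{r_1}\le\Phi_t^*g_t\le e^{C\eta}g_{r_1}\qquad\text{for all }0<t\le r_1.
\end{equation}

\emph{Step 3: the limit.} Suppose first that $X$ is smooth. Then $F$ is smooth, and $dF$ is invertible, because a kernel at $x$ would force $|T_{x,r}|\ge c/r$ as $r\to0$. By \eqref{fix}, $g_t\to F_*g_X$ uniformly. So $F^{-1}\circ\Phi_t$ is the required diffeomorphism for small $t$.

In general, $F^{-1}\circ\Phi_t$ converges uniformly to a surjection $\Phi:M\to X$. Dividing geodesics into pieces of length $t$, we get from Lemmas \ref{transf} and \ref{smooth}
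\begin{equation}\label{coarse}
\tfrac12d(x,x')-t\le d_{g_t}(F(x),F(x'))\le2d(x,x')+2t.
\end{equation}
With \eqref{unif}, this shows that $\Phi$ is $3$-bi-Lipschitz.

To improve the constant, fix $X$ and let $x=\Phi(y)$ be a regular point. As $r\to0$, any limit of $u_{x,r}$ is harmonic on $\R^n$ and has subquadratic growth by \eqref{slow}. So it is linear, and it is an isometry by the normalization. By \eqref{calG}, $r^{-2}g_r\to I$ locally uniformly in the charts $z_{x,r}$.

Fix $R$, let $x'=\Phi(y')\to x$, and take $t=d(x,x')/R$. Then $d_{g_t}(F(x),F(x'))/d(x,x')\to1$. By \eqref{coarse}, the points $\Phi_t(y)$ and $\Phi_t(y')$ are within $g_t$-distance $4t$ of $F(x)$ and $F(x')$. Using \eqref{unif} and then letting $R\to\infty$, we see that all limit values of $d(x,x')/d_{g_{r_1}}(y,y')$ lie in $[e^{-C\eta},e^{C\eta}]$.

Regular points have full measure, and $\Phi^{\pm1}$ preserve null sets. So the pointwise Lipschitz constants of $\Phi$ and $\Phi^{-1}$ are at most $e^{C\eta}$ almost everywhere. Compose these maps with distance functions and use the Sobolev-to-Lipschitz property of $M$ and $X$. It follows that both are $e^{C\eta}$-Lipschitz.
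\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{proof}
Suppose that the first part of Theorem \ref{main1}, or Theorem \ref{main2}, is false. Then there are spaces $X_i$ satisfying its hypotheses with $\epsilon_i\to0$, for which the conclusion fails with $C=i$. Pass to a subsequence as in \S\ref{s-setup}.

We compare the two smoothings at the scale $r_1$. By \eqref{dec} and Lemma \ref{lip}, $A|_{T_y}=g-E|_{T_y}+O(\eta)$ on the support of the weight in \eqref{fix}. Thus $g_{r_1}=g+O(\cE(r_1))$. By \eqref{area}, the normalized weight in \eqref{fix} then differs from the weight defining $k_{r_1}$ by $O(r_1^{-n}\cE(r_1))$. Proposition \ref{large} gives $\cE(r_1)\le C\eta\ln\frac1\eta$, so
$$g_{r_1}=g+k_{r_1}+O(\eta+\cE(r_1)^2)=g+k_{r_1}+O(\eta).$$
By Propositions \ref{large} and \ref{flow}, $X$ is $e^{C\eta}$-bi-Lipschitz to $(M,g)$, by a diffeomorphism if $X$ is smooth. By Proposition \ref{entropy}, $\eta\le C\epsilon$. This is a contradiction for $i$ large.

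The converse in Theorem \ref{main1} is a subdivision argument as in \cite[Theorem 3.1]{CX}. Let $d_{GH}(X,M)\le\epsilon$. The injectivity radius of $M$ is at least some $10\iota=10\iota(n,D)>0$. Local centers of mass turn a Gromov-Hausdorff approximation into a continuous $C\epsilon$-approximation $f:X\to M$.

Cut a geodesic loop of length $l$ at $f(x)$ into at most $l/\iota+1$ pieces of length at most $\iota$. Join approximate preimages of the division points by geodesics. This gives a loop at $x$ of length at most $(1+C\epsilon)l+C$, whose image under $f$ is homotopic to the given loop. Different classes in $\pi_1(M)$ yield different deck transformations of $\tilde X$, because $\tilde X$ covers the pull-back of $\HH^n\to M$ by $f$. Counting orbit points gives $h(X)\ge(n-1)/(1+C\epsilon)$.
\end{proof}

\end{document}
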